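\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pk}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newenvironment{pf}[1]{\par\medskip\noindent\textsc{Proof of #1.}\ }{\hfill$\Box$\par\medskip}

\title{\bf A Short Proof of the Tail Equivalence for $\gamma$-reflected\\ Fractional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Let $W_\gamma$ be the $\gamma$-reflected process driven by a fractional
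Brownian motion with negative drift. Hashorva, Ji and Piterbarg (2013) showed that, for every
$T\in(0,\infty]$, the tails of $\sup_{[0,T]}W_\gamma$ and $\sup_{[0,T]}W_0$ are asymptotically
proportional, and they identified the constant. We give a short proof of this theorem in which
neither tail is computed. The tails are replaced by Laplace transforms. The transform for
$W_\gamma$ splits into two factors, one of which cancels against the transform for $W_0$, while the
other converges to the required constant. The double-sum method and Pickands constants play no role,
and the only results quoted are the inequalities of Borell--TIS and Ehrhard.

\section{Introduction}

Let $\{X_H(t),t\ge0\}$ be a fractional Brownian motion (fBm) with Hurst index $H\in(0,1)$, that is, a
continuous centred Gaussian process with $X_H(0)=0$ and $\Var(X_H(t)-X_H(s))=|t-s|^{2H}$. Given
$c>0$ and $\gamma\in[0,1)$, the associated $\gamma$-reflected process is
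\[
W_\gamma(t)=X_H(t)-ct-\gamma\inf_{s\in[0,t]}\bigl(X_H(s)-cs\bigr),\qquad t\ge0 .
\]
It interpolates between fBm with drift and the workload of a fluid queue. It also describes the net
loss of an insurer who is taxed at rate $\gamma$ on record profits, see Asmussen and Albrecher
(2010). In that setting
\[
\psi_{\gamma,T}(u)=\pk{\sup_{0\le t\le T}W_\gamma(t)>u},\qquad T\in(0,\infty],
\]
is the probability of ruin before time $T$ with initial reserve $u$.

The asymptotics of $\psi_{0,T}(u)$ as $u\to\infty$ were found by H\"usler and Piterbarg (1999) for
$T=\infty$ and by D\c{e}bicki and Rolski (2002) for $T<\infty$. The effect of the reflection is
expressed by the Piterbarg constant
\[
\PP_\alpha^b=\lim_{S\to\infty}\E\sup_{t\in[0,S]}\exp\bigl(\sqrt2B_\alpha(t)-(1+b)t^\alpha\bigr),
\qquad \alpha\in(0,2],\ b>0,
\]
where $B_\alpha$ is an fBm on $\R$ with Hurst index $\alpha/2$. Our aim is to give a new proof of the
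following result, which is Theorem 1.1 of Hashorva, Ji and Piterbarg (2013).

\begin{theo}\label{main}
For all $H,\gamma\in(0,1)$, $c>0$ and $T\in(0,\infty]$,
\[
\lim_{u\to\infty}\frac{\psi_{\gamma,T}(u)}{\psi_{0,T}(u)}=
\begin{cases}
\PP_{2H}^{(1-\gamma)/\gamma}, & \text{if } T=\infty \text{ or } H<1/2,\\[2pt]
\PP_{1}^{(2-\gamma)/\gamma}, & \text{if } T<\infty \text{ and } H=1/2,\\[2pt]
1, & \text{if } T<\infty \text{ and } H>1/2.
\end{cases}
\]
\end{theo}

The original proof writes $\psi_{\gamma,T}$ as the tail of the supremum of a two-parameter Gaussian
field and finds its exact asymptotics. For this it uses the double-sum theorems of Piterbarg (1996)
and a further double-sum argument for $H>1/2$, $T=\infty$. The result is then divided by the known
asymptotics of $\psi_{0,T}$. Later, Liu, Hashorva and Ji (2015) treated horizons depending on $u$, and
D\c{e}bicki, Hashorva and Liu (2017) extended the theorem to a class of Gaussian inputs with
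stationary increments. The latter proof also evaluates the two tails separately, and it needs uniform
versions of the Pickands lemma, of the Piterbarg inequality and of the double-sum method.

We keep the two-parameter field, but study the Laplace transform of its supremum. By a theorem of
Lifshits (1994), this transform determines the tail up to asymptotic equivalence. It also obeys a
comparison inequality of Slepian type, known from the theory of Pickands constants and Brown--Resnick
processes, see D\c{e}bicki (2002) and D\c{e}bicki and Hashorva (2020). Our contribution is to combine
these two facts. The comparison replaces the field by a sum of two independent one-parameter
processes, for which the transform is exactly a product. One factor is the transform for $\gamma=0$,
so it never has to be evaluated. The other factor gives the constant in Theorem \ref{main} directly
from its definition.

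One argument thus covers all $H$ and $T$. It involves no Pickands lemma, no estimate of joint
exceedances, and no knowledge of $\psi_{0,T}$. Both facts mentioned above have short proofs, which we
include, so that only the classical inequalities of Borell--TIS and Ehrhard are quoted.

Section 2 states a ratio theorem for Gaussian fields and describes the fields that correspond to
$T=\infty$ and $T<\infty$. The proofs are in Section 3. The Appendix contains the two quoted
inequalities and the proofs of the two known lemmas.

\section{Main Results}

All Gaussian fields below are indexed by subsets of a Euclidean space and have continuous sample paths.
They need not be centred. We call a field \emph{bounded} if its mean and almost all of its paths are
bounded. We write $\NN$ for a standard normal variable, $\Phi$ for its distribution function and
$\Psi=1-\Phi$.

Let $I=\R$ or $I=[0,\infty)$, and put $D_\delta=[0,\delta]\times(I\cap[-\delta,\delta])$. Let
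$D\subset[0,\infty)\times I$ contain $D_\delta$ for some $\delta>0$, and let
$D^0=\{(s,t)\in D:s=0\}$ be its edge. We consider bounded Gaussian fields $\xi$ on $D$ that satisfy the
following conditions, with $\alpha\in(0,2]$ and positive constants $a,b_1,b_2,\beta_1,\beta_2$.
\begin{itemize}
\item[\bf A1.] $\sup_{D\setminus D_\delta}\Var\xi<1$ for every $\delta>0$.
\item[\bf A2.] As $(s,t)\to(0,0)$,
\[
1-\Var\xi(s,t)=\bigl(b_1s^{\beta_1}+b_2|t|^{\beta_2}\bigr)(1+o(1)),\qquad
\E\xi(s,t)=O\bigl(s^{\beta_1}+|t|^{\beta_2}\bigr).
\]
\item[\bf A3.] As $(s,t),(s',t')\to(0,0)$,
\[
\Var\bigl(\xi(s,t)-\xi(s',t')\bigr)=\bigl(a|s-s'|^\alpha+|t-t'|^\alpha\bigr)(1+o(1)).
\]
\end{itemize}
In particular, $\xi(0,0)$ is standard normal and $\Var\xi\le1$ on $D$.

\begin{theo}\label{field}
If the bounded Gaussian field $\xi$ satisfies A1--A3 with $\beta_1\le\alpha$, then
\[
\lim_{u\to\infty}\frac{\pk{\sup_D\xi>u}}{\pk{\sup_{D^0}\xi>u}}=
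\begin{cases}
\PP_\alpha^{b_1/a}, & \text{if }\beta_1=\alpha,\\
1, & \text{if }\beta_1<\alpha .
\end{cases}
\]
\end{theo}

\begin{remark}
The order of each of the two tails depends on whether $\beta_2$ exceeds $\alpha$. This distinction
enters neither the limit nor the proof.
\end{remark}

We now turn to $W_\gamma$. Fix $H,\gamma\in(0,1)$ and put, for $0\le s\le t$,
\[
Z(s,t)=X_H(t)-\gamma X_H(s),\qquad \tau=\tau(s,t)=t-\gamma s .
\]
As in Hashorva, Ji and Piterbarg (2013), we use that $W_\gamma(t)=\sup_{s\in[0,t]}(Z(s,t)-c\tau)$.
The value of $Z(s,t)-c\tau$ at $s=0$ is $W_0(t)$.

Consider first $T=\infty$. We rescale time by $\lambda=Hu/(c(1-H))$, which is chosen so that
$u+c\lambda\tau=u(1-H+H\tau)/(1-H)$. By self-similarity,
\begin{equation}\label{repinf}
\psi_{\gamma,\infty}(u)=\pk{\sup_{0\le s\le t<\infty}Y_\infty(s,t)>\frac{c^Hu^{1-H}}{H^H(1-H)^{1-H}}},
\qquad Y_\infty(s,t)=\frac{Z(s,t)}{1-H+H\tau}.
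\end{equation}

\begin{prop}\label{pinf}
The field $\xi(s,t)=Y_\infty(s,1-t)$ is bounded and satisfies A1--A3 with $I=\R$, $\alpha=2H$,
$a=\gamma^2$, $(\beta_2,b_2)=(2,H(1-H))$ and $(\beta_1,b_1)=(2H,\gamma(1-\gamma))$.
\end{prop}

For $T<\infty$ we rescale time by $T$ and obtain
\begin{equation}\label{repfin}
\psi_{\gamma,T}(u)=\pk{\sup_{0\le s\le t\le1}Y_T(s,t)>\frac{u+cT}{T^H}},
\qquad Y_T(s,t)=Z(s,t)+cT^{1-H}(1-\tau).
\end{equation}

\begin{prop}\label{pfin}
The field $\xi(s,t)=Y_T(s,1-t)$ is bounded and satisfies A1--A3 with $I=[0,\infty)$, $\alpha=2H$,
$a=\gamma^2$, $(\beta_2,b_2)=(1,2H)$ and
\[
(\beta_1,b_1)=
\begin{cases}
(2H,\ \gamma(1-\gamma)), & \text{if } H<1/2,\\
(1,\ \gamma(2-\gamma)), & \text{if } H=1/2,\\
(1,\ 2H\gamma), & \text{if } H>1/2 .
\end{cases}
\]
\end{prop}

\noindent{\bf Example}: For Brownian input we have $\PP_1^b=1+1/b$. The limit in Theorem \ref{main} is
then $2/(2-\gamma)$ for $T<\infty$ and $1/(1-\gamma)$ for $T=\infty$. The second value agrees with the
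tax identity $1-\psi_{\gamma,\infty}=(1-\psi_{0,\infty})^{1/(1-\gamma)}$, see Asmussen and Albrecher
(2010).

\section{Proofs}

\begin{pf}{Theorem \ref{main}}
If the supremum in \eqref{repinf} or \eqref{repfin} is restricted to $s=0$, the probability becomes
$\psi_{0,T}(u)$. So the claim is Theorem \ref{field} with the parameters given in Propositions
\ref{pinf} and \ref{pfin}.
\end{pf}

The proof of Theorem \ref{field} uses three lemmas. The first is a version of Theorem 1 of Lifshits
(1994). For the second, in the case of stationary increments, see Theorem 3.1 of D\c{e}bicki and
Hashorva (2020), and see Kabluchko, Schlather and de Haan (2009) for the case of equality. Both lemmas
are proved in the Appendix.

\begin{lem}\label{tauber}
Let $M_1,M_2$ be the suprema of two bounded Gaussian fields, each of which has variance at most $1$ and
is standard normal at some point. If $\E e^{uM_1}/\E e^{uM_2}\to K\in(0,\infty)$ as $u\to\infty$, then
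$\pk{M_1>u}/\pk{M_2>u}\to K$.
\end{lem}

\begin{lem}\label{comp}
Let $\xi,\eta$ be Gaussian fields on a set $A$ such that, for all $x,y\in A$,
\[
\E e^{\xi(x)}\le\E e^{\eta(x)},\qquad \Var(\xi(x)-\xi(y))\le\Var(\eta(x)-\eta(y)).
\]
Then $\E\sup_Ae^{\xi}\le\E\sup_Ae^{\eta}$.
\end{lem}

Put $G(t)=\sqrt2B_\alpha(t)-|t|^\alpha$, so that $\E e^{G(t)}=1$ and
$\Var(G(t)-G(t'))=2|t-t'|^\alpha$. For $b,\beta>0$ and a possibly unbounded interval $J\ni0$, define
\[
\Lambda_\beta(b,J)=\E\sup_{t\in J}e^{G(t)-b|t|^\beta}\ \ge1 .
\]
This is nonincreasing in $b$, and $\PP_\alpha^b=\lim_{S\to\infty}\Lambda_\alpha(b,[0,S])$. The third
lemma says that a small relative change of $b$ has a small relative effect on $\Lambda_\beta(b,J)$,
uniformly in $b$ and $J$. This will allow us to cancel such a factor without knowing its size.

\begin{lem}\label{stable}
$\Lambda_\beta(b,J)$ is finite and tends to $1$ as $b\to\infty$. Moreover, there is a constant $C$,
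depending only on $\beta$, such that
\begin{equation}\label{eqstable}
\Lambda_\beta((1-\theta)b,J)\le C^{2\theta}\Lambda_\beta(b,J),\qquad 0\le\theta\le1/2 .
\end{equation}
\end{lem}

\begin{pf}{Lemma \ref{stable}}
Let $\ell=b^{-1/\beta}$, $J_0=J\cap[-\ell,\ell]$ and $h=\E\sup_{J_0}e^G$, which is finite by
\eqref{BT}. Clearly $\Lambda_\beta(b,J)\ge h/e$. By Lemma \ref{comp}, $\E\sup_Ae^G$ does not change when
$A$ is translated. For each integer $n\ge0$, the set $\{t\in J:n\ell\le|t|\le(n+1)\ell\}$ is covered by
two translates of $J_0$. Hence
\[
\Lambda_\beta(b/2,J)\le2h\sum_{n\ge0}e^{-n^\beta/2}\le C\Lambda_\beta(b,J),\qquad
C=2e\sum_{n\ge0}e^{-n^\beta/2}.
\]
The first inequality proves finiteness. H\"older's inequality gives
\[
\Lambda_\beta((1-\theta)b,J)\le\Lambda_\beta(b/2,J)^{2\theta}\Lambda_\beta(b,J)^{1-2\theta},
\]
and \eqref{eqstable} follows. Finally, $G$ is continuous, $G(0)=0$ and
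$\sup_J(G(t)-|t|^\beta)<\infty$ almost surely. Thus $\sup_J(G(t)-b|t|^\beta)$ decreases to $0$ as
$b\to\infty$, and $\Lambda_\beta(b,J)\to1$ by dominated convergence.
\end{pf}

\begin{pf}{Theorem \ref{field}}
Replacing $\xi(s,t)$ by $\xi(a^{-1/\alpha}s,t)$ and $b_1$ by $b_1a^{-\beta_1/\alpha}$, we may assume that
$a=1$. Let $K$ be the claimed limit, which lies in $[1,\infty)$ by Lemma \ref{stable}. For $A\subset D$
put
\[
\LL_u(A)=\E\sup_Ae^{u\xi-u^2/2}.
\]
By Lemma \ref{tauber} it suffices to show that $\LL_u(D)/\LL_u(D^0)\to K$.

\smallskip\noindent\textbf{Step 1} (localisation). Let $D_\delta^0=D_\delta\cap D^0$. Every set $A$ that
contains the origin has $\LL_u(A)\ge1$, whereas $\LL_u(D\setminus D_\delta)\to0$ by A1 and \eqref{BT}.
Therefore, for every fixed small $\delta>0$,
\begin{equation}\label{loc}
\LL_u(D)\sim\LL_u(D_\delta),\qquad \LL_u(D^0)\sim\LL_u(D^0_\delta)\qquad\text{as }u\to\infty .
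\end{equation}

\smallskip\noindent\textbf{Step 2} (factorisation). Fix a small $\ve>0$. Choose $\delta>0$ such that
$D_\delta\subset D$, the bound on the mean in A2 holds on $D_\delta$, and the $o(1)$ terms in A2 and A3
are at most $\ve/2$ in absolute value there. For all large $u$ and all $(s,t)\in D_\delta$, the quantity
\[
\ln\E e^{u\xi(s,t)-u^2/2}=-\tfrac12u^2\bigl(1-\Var\xi(s,t)\bigr)+u\,\E\xi(s,t)
\]
then lies between the two numbers $-\frac12(1\pm\ve)u^2(b_1s^{\beta_1}+b_2|t|^{\beta_2})$. Set
\[
q_\pm=\bigl(\tfrac12(1\pm\ve)u^2\bigr)^{-1/\alpha},\qquad
k_i^\pm=\tfrac12(1\mp\ve)u^2b_i\,q_\pm^{\beta_i},\qquad S=\delta/q_- .
\]
The numbers $\delta_\pm=q_\pm S$ are at most $\delta$ and do not depend on $u$. Let $J_1=[0,S]$ and
$J_2=I\cap[-S,S]$, and let $G_1,G_2$ be independent copies of $G$. On $J_1\times J_2$ we compare the
fields
\[
\xi_\pm(s,t)=u\,\xi(q_\pm s,q_\pm t)-\tfrac12u^2,\qquad
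\eta_\pm(s,t)=\bigl(G_1(s)-k_1^\pm s^{\beta_1}\bigr)+\bigl(G_2(t)-k_2^\pm|t|^{\beta_2}\bigr).
\]
By the choice of $k_i^+$ we have $\E e^{\xi_+}\le\E e^{\eta_+}$ at every point. By A3 and
$(1+\ve)u^2q_+^\alpha=2$, each increment of $\xi_+$ has variance at most that of the corresponding
increment of $\eta_+$. Both inequalities are reversed for $\xi_-$ and $\eta_-$. We apply Lemma
\ref{comp} on $J_1\times J_2$ and on $\{0\}\times J_2$, and use the independence of $G_1$ and $G_2$.
With $\Lambda_i^\pm=\Lambda_{\beta_i}(k_i^\pm,J_i)$ this gives
\begin{equation}\label{fact}
\begin{aligned}
\LL_u(D_{\delta_+})&\le\Lambda_1^+\Lambda_2^+, &\qquad \LL_u(D^0_{\delta_+})&\le\Lambda_2^+,\\
\LL_u(D_{\delta_-})&\ge\Lambda_1^-\Lambda_2^-, & \LL_u(D^0_{\delta_-})&\ge\Lambda_2^- .
\end{aligned}
\end{equation}

\smallskip\noindent\textbf{Step 3} (cancellation). The ratio
$k_i^+/k_i^-=((1-\ve)/(1+\ve))^{1+\beta_i/\alpha}$ does not depend on $u$ and tends to $1$ as $\ve\to0$.
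So \eqref{eqstable} yields $\Lambda_i^+\le\kappa_\ve\Lambda_i^-$ for $i=1,2$, where $\kappa_\ve$ does not
depend on $u$ or $\delta$, and $\kappa_\ve\to1$ as $\ve\to0$. The number
$k=b_1(u^2/2)^{1-\beta_1/\alpha}$ lies between $k_1^+$ and $k_1^-$, and hence
$\Lambda_1^-\le\Lambda_{\beta_1}(k,J_1)\le\Lambda_1^+$. Now \eqref{loc} and \eqref{fact} imply
\[
\bigl(\kappa_\ve^{-2}+o(1)\bigr)\Lambda_{\beta_1}(k,[0,S])\le\frac{\LL_u(D)}{\LL_u(D^0)}
\le\bigl(\kappa_\ve^{2}+o(1)\bigr)\Lambda_{\beta_1}(k,[0,S]).
\]
Let $u\to\infty$, so that $S\to\infty$. If $\beta_1=\alpha$, then $k=b_1$ and
$\Lambda_{\beta_1}(k,[0,S])\to\PP_\alpha^{b_1}$ by definition. If $\beta_1<\alpha$, then $k\to\infty$ and
$1\le\Lambda_{\beta_1}(k,[0,S])\le\Lambda_{\beta_1}(k,\R)\to1$ by Lemma \ref{stable}. Letting $\ve\to0$
completes the proof.
\end{pf}

It remains to check A1--A3 for the two fields of Section 2. The variance of $Z(s,t)$ is
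\[
V(s,t)=(1-\gamma)t^{2H}+\gamma(t-s)^{2H}-\gamma(1-\gamma)s^{2H},
\]
and $\tau=(1-\gamma)t+\gamma(t-s)$ is the corresponding average of $t$ and $t-s$.

\begin{lem}\label{lemZ}
For $0\le s\le t$ we have $V(s,t)\le\tau^{2H}$, with equality only if $s=0$. As
$(s,t),(s',t')\to(0,1)$,
\begin{align}
V(s,t)&=\tau^{2H}-\gamma(1-\gamma)s^{2H}+O(s^2),\label{Vexp}\\
\Var\bigl(Z(s,t)-Z(s',t')\bigr)&=\bigl(\gamma^2|s-s'|^{2H}+|t-t'|^{2H}\bigr)(1+o(1)).\label{Zinc}
\end{align}
\end{lem}

\begin{pf}{Lemma \ref{lemZ}}
If $H\le1/2$, the concavity of $x^{2H}$ gives $\tau^{2H}-V\ge\gamma(1-\gamma)s^{2H}$. If $H>1/2$, the
concavity of $x^{2H-1}$ gives
\[
\partial_t(\tau^{2H}-V)=2H\bigl(\tau^{2H-1}-(1-\gamma)t^{2H-1}-\gamma(t-s)^{2H-1}\bigr)\ge0 .
\]
Then $\tau^{2H}-V$ is at least its value at $t=s$, which is $((1-\gamma)^{2H}-(1-\gamma)^2)s^{2H}$. In
both cases the lower bound is positive for $s>0$.

To get \eqref{Vexp}, expand $t^{2H}$ and $(t-s)^{2H}$ around $\tau$ and note that the linear terms cancel.
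For \eqref{Zinc} we only have to estimate the cross term. If $s,s'$ are near $0$ and $t,t'$ are near $1$,
then
\[
\Cov\bigl(X_H(t)-X_H(t'),X_H(s)-X_H(s')\bigr)=H(2H-1)\int_{t'}^t\int_{s'}^s(y-x)^{2H-2}\,dx\,dy
=O\bigl(|s-s'|\,|t-t'|\bigr).
\]
This is $o(|s-s'|^{2H}+|t-t'|^{2H})$ because $H<1$.
\end{pf}

\begin{pf}{Proposition \ref{pinf}}
By self-similarity, $\sum_{n\ge0}2^{-n}\sup_{[0,2^n]}|X_H|$ has finite mean. Hence
$\sup_{[0,t]}|X_H|=O(1+t)$ almost surely. Since $\tau\ge(1-\gamma)t$, the field $Y_\infty$ is bounded.

Let $g(\tau)=\tau^{2H}/(1-H+H\tau)^2$. By the weighted inequality of the arithmetic and geometric means,
$g(\tau)\le1$, with equality only at $\tau=1$. By Lemma \ref{lemZ}, $\Var Y_\infty\le g(\tau)$, with
equality only if $s=0$. So the continuous function $\Var Y_\infty$ is less than $1$ except at $(0,1)$, and
it tends to $0$ as $t\to\infty$, uniformly in $s$. This proves A1.

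Since $g(\tau)=1-H(1-H)(\tau-1)^2(1+o(1))$ as $\tau\to1$, \eqref{Vexp} gives
\[
1-\Var Y_\infty(s,t)=\bigl(H(1-H)(\tau-1)^2+\gamma(1-\gamma)s^{2H}\bigr)(1+o(1))
\qquad\text{as }(s,t)\to(0,1).
\]
Here $(\tau-1)^2$ may be replaced by $(t-1)^2$, because
\[
\bigl|(\tau-1)^2-(t-1)^2\bigr|\le2s|t-1|+s^2\le s^{1-H}\bigl(s^{2H}+(t-1)^2\bigr)+s^2
=o\bigl(s^{2H}+(t-1)^2\bigr).
\]
As $Y_\infty$ is centred, A2 follows.

Finally, $Y_\infty=wZ$ with $w$ smooth and $w(0,1)=1$. Near $(0,1)$, the increment
$Y_\infty(s,t)-Y_\infty(s',t')$ therefore differs from $w(s,t)(Z(s,t)-Z(s',t'))$ by a variable with
standard deviation $O(|s-s'|+|t-t'|)$. This is $o(|s-s'|^H+|t-t'|^H)$, so A3 follows from \eqref{Zinc}.
\end{pf}

\begin{pf}{Proposition \ref{pfin}}
The field $Y_T$ is continuous on the compact triangle $0\le s\le t\le1$, and hence bounded. By Lemma
\ref{lemZ}, its variance satisfies $V\le\tau^{2H}\le1$ and equals $1$ only at $(0,1)$. This gives A1, and
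A3 is \eqref{Zinc}. Since $1-\tau=(1-t)+\gamma s$, the mean of $Y_T$ is $O((1-t)+s)$, and \eqref{Vexp}
gives
\[
1-V(s,t)=\bigl(2H(1-t)+2H\gamma s+\gamma(1-\gamma)s^{2H}\bigr)(1+o(1))
\qquad\text{as }(s,t)\to(0,1).
\]
Keeping the lowest power of $s$, namely $\beta_1=\min(2H,1)$, we obtain A2.
\end{pf}

\section{Appendix}

We first state the two classical inequalities that are used without proof.

\medskip\noindent\textbf{Borell--TIS inequality} (Adler and Taylor (2007), Theorem 2.1.1, applied to the
centred field). \emph{If $M$ is the supremum of a bounded Gaussian field with variance at most $\sigma^2$,
then there is a constant $m$ such that $\pk{M>m+y}\le e^{-y^2/(2\sigma^2)}$ for all $y>0$.} By
integration, $\E e^{uM}$ is finite for all $u>0$, and
\begin{equation}\label{BT}
\E e^{uM}\le\exp\bigl(\sigma^2u^2/2+O(u)\bigr)\qquad\text{as }u\to\infty .
\end{equation}

\noindent\textbf{Ehrhard's inequality} (Ehrhard (1983)). \emph{Let $\mu$ be the standard Gaussian measure
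on $\R^n$, and let $x,x'\in\R$ and $\theta\in[0,1]$. If $A,A'$ are closed convex sets with
$\mu(A)\ge\Phi(x)$ and $\mu(A')\ge\Phi(x')$, then
$\mu(\theta A+(1-\theta)A')\ge\Phi(\theta x+(1-\theta)x')$.}

\begin{pf}{Lemma \ref{tauber}}
Let $M$ be one of $M_1,M_2$, and put $\phi(x)=\min\{y:\pk{M\le y}\ge\Phi(x)\}$. The function $\phi$ is
finite and nondecreasing, and $M$ has the law of $\phi(\NN)$. The maximum of the field over finitely many
points is a convex function of a standard Gaussian vector. Applying Ehrhard's inequality to its sublevel
sets, and letting the points increase to a dense set, we get
\[
\pk{M\le\theta\phi(x)+(1-\theta)\phi(x')}\ge\Phi(\theta x+(1-\theta)x').
\]
Thus $\phi$ is convex, and so is $r(x)=\phi(x)-x$.

We have $r\ge0$, because $M$ dominates a standard normal variable. By the Borell--TIS inequality,
$\phi(x)\le m+\sqrt{-2\ln\Psi(x)}$, so $r(x)=o(x)$ as $x\to\infty$. A convex function with these two
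properties is nonincreasing and has a finite limit $\rho$ at $+\infty$. Comparing slopes, we find for
$u>0$ that
\begin{equation}\label{slope}
u\,|r(x)-r(u)|\le\ve_u|x-u|\quad\text{for all }x\ge u/3,\qquad
\text{where }\ve_u=6\bigl(r(u/6)-r(u/3)\bigr)\to0 .
\end{equation}

The event $\{\NN<u/3\}$ contributes at most $e^{u\phi(u/3)}=e^{u^2/3+O(u)}$ to $\E e^{u\phi(\NN)}$. On its
complement we shift the Gaussian variable by $u$. By \eqref{slope} and dominated convergence,
\begin{equation}\label{lap}
e^{-u^2/2}\,\E e^{uM}=\E\bigl[e^{ur(u+\NN)};\,u+\NN\ge u/3\bigr]+o(1)\sim e^{ur(u)} .
\end{equation}

For large $u$ there is a unique $x$ with $\phi(x)=u$, and $u-x=r(x)\to\rho$. Using
$\Psi(x)\sim e^{-x^2/2}/(x\sqrt{2\pi})$ and then \eqref{slope}, we obtain
\begin{equation}\label{tail}
\pk{M>u}=\Psi(u-r(x))\sim\Psi(u)\,e^{ur(x)-\rho^2/2}\sim\Psi(u)\,e^{ur(u)-\rho^2/2}.
\end{equation}

Now let $r_i,\rho_i$ correspond to $M_i$. By the assumption and \eqref{lap},
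$u(r_1(u)-r_2(u))\to\ln K$. In particular $\rho_1=\rho_2$, and the claim follows from \eqref{tail}.
\end{pf}

\begin{pf}{Lemma \ref{comp}}
We use Gaussian interpolation with a smoothed maximum, as in the proof of the Sudakov--Fernique inequality
by Chatterjee (2005). By continuity and monotone convergence we may take $A=\{1,\dots,n\}$. After raising
the means of the $\xi_i$, we may assume that $\E e^{\xi_i}=\E e^{\eta_i}$ for all $i$. In terms of
$\Delta_{ij}=\Cov(\eta_i,\eta_j)-\Cov(\xi_i,\xi_j)$, the assumptions then read
\[
\E\eta_i-\E\xi_i=-\tfrac12\Delta_{ii},\qquad \Delta_{ii}+\Delta_{jj}-2\Delta_{ij}\ge0 .
\]
For $p>1$ let $f(z)=(\sum_ie^{pz_i})^{1/p}$ and $\pi_i(z)=e^{pz_i}/\sum_je^{pz_j}$. Then
$\sum_i\pi_i=1$ and
\[
\partial_if=f\pi_i,\qquad \partial_i\partial_jf=f\bigl(p\,\pi_i1_{\{i=j\}}-(p-1)\pi_i\pi_j\bigr),
\]
and all these functions grow at most exponentially. Let $\E_\theta$, $0\le\theta\le1$, denote expectation
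under the Gaussian law whose mean and covariance move linearly from those of $\xi$ to those of $\eta$.
Gaussian integration by parts gives, for $0<\theta<1$,
\[
\frac{d}{d\theta}\E_\theta f
=\frac12\sum_{i,j}\Delta_{ij}\E_\theta\,\partial_i\partial_jf-\frac12\sum_i\Delta_{ii}\E_\theta\,\partial_if
=\frac{p-1}{4}\sum_{i,j}(\Delta_{ii}+\Delta_{jj}-2\Delta_{ij})\,\E_\theta[f\pi_i\pi_j]\ge0 .
\]
Hence $\E f(\xi)\le\E f(\eta)$. Since $\max_ie^{z_i}\le f(z)\le n^{1/p}\max_ie^{z_i}$, the lemma follows by
letting $p\to\infty$.
\end{pf}

\begin{thebibliography}{99}\small

\bibitem{AT} Adler, R.J. and Taylor, J.E. (2007). \emph{Random Fields and Geometry}. Springer.

\bibitem{AA} Asmussen, S. and Albrecher, H. (2010). \emph{Ruin Probabilities}, 2nd edition. World
Scientific.

\bibitem{Ch} Chatterjee, S. (2005). An error bound in the Sudakov--Fernique inequality.
arXiv:math/0510424.

\bibitem{De} D\c{e}bicki, K. (2002). Ruin probability for Gaussian integrated processes.
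\emph{Stochastic Process. Appl.} 98, 151--174.

\bibitem{DH} D\c{e}bicki, K. and Hashorva, E. (2020). Approximation of supremum of max-stable stationary
processes and Pickands constants. \emph{J. Theoret. Probab.} 33, 444--464. arXiv:1712.04243.

\bibitem{DHL} D\c{e}bicki, K., Hashorva, E. and Liu, P. (2017). Extremes of $\gamma$-reflected Gaussian
processes with stationary increments. \emph{ESAIM Probab. Stat.} 21, 495--535. arXiv:1511.09234.

\bibitem{DR} D\c{e}bicki, K. and Rolski, T. (2002). A note on transient Gaussian fluid models.
\emph{Queueing Syst.} 41, 321--342.

\bibitem{Eh} Ehrhard, A. (1983). Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.} 53, 281--301.

\bibitem{HJP} Hashorva, E., Ji, L. and Piterbarg, V.I. (2013). On the supremum of $\gamma$-reflected
processes with fractional Brownian motion as input. \emph{Stochastic Process. Appl.} 123, 4111--4127.
arXiv:1306.2000.

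\bibitem{HP} H\"usler, J. and Piterbarg, V.I. (1999). Extremes of a certain class of Gaussian processes.
\emph{Stochastic Process. Appl.} 83, 257--271.

\bibitem{KSH} Kabluchko, Z., Schlather, M. and de Haan, L. (2009). Stationary max-stable fields associated
to negative definite functions. \emph{Ann. Probab.} 37, 2042--2065.

\bibitem{Li} Lifshits, M.A. (1994). Tail probabilities of Gaussian suprema and Laplace transform.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30, 163--179.

\bibitem{LHJ} Liu, P., Hashorva, E. and Ji, L. (2015). On the $\gamma$-reflected processes with fBm input.
\emph{Lith. Math. J.} 55. arXiv:1402.2628.

\bibitem{Pi} Piterbarg, V.I. (1996). \emph{Asymptotic Methods in the Theory of Gaussian Processes and
Fields}. American Mathematical Society.

\end{thebibliography}

\end{document}
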